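\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title[A geometric proof of the Leung--Li theorem]{A short geometric proof of the Leung--Li theorem on tautological subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Li identified the Gromov--Witten invariants that govern quantum multiplication by Chern classes of the tautological subbundle, on Grassmannians of type $B$, $C$ and $D$, with explicit classical intersection numbers. We give a short proof of all their formulas. It consists of one dimension count, one integration over a line, and the fact that a tangent plane to a smooth quadric surface contains one line from each ruling.
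\end{abstract}
\maketitle

\section{Introduction}

A Grassmannian $X=G/P$ of type $B_n$, $C_n$ or $D_{n+1}$ is a variety of $k$-dimensional isotropic subspaces of an orthogonal or symplectic vector space $E$. It carries a tautological subbundle $\cS$ and a quotient bundle $\cQ=E/\cS$. Its cohomology has a basis of Schubert classes $\sigma^v$, indexed by a subset $W^P$ of the Weyl group $W$, and the small quantum product takes the form
\[
\sigma^u\star\sigma^v=\sigma^u\cup\sigma^v+\sum_{w\in W^P,\ d\geq1}N_{u,v}^{w,d}\,t^d\sigma^w .
\]
For $1\leq p\leq k$, the Chern class $c_p(\cS^*)$ is the Schubert class indexed by
\[
u=s_{k-p+1}\cdots s_{k-1}s_k ,
\]
or twice that class on a maximal orthogonal Grassmannian.

Cup products with $c_p(\cS^*)$ are given by the Pieri rules of Hiller--Boe \cite{HB} and Pragacz--Ratajski \cite{PR1,PR2}. Quantum Pieri rules were found by Bertram \cite{Be} in type $A$, and by Kresch--Tamvakis \cite{KT1,KT2} for maximal isotropic subspaces. For the other isotropic Grassmannians, Buch--Kresch--Tamvakis \cite{BKT2} treated the classes $c_p(\cQ)$, and pointed out that their method does not extend to $c_p(\cS^*)$. Leung and Li \cite{LL} obtained rules for the latter classes from the theorem below.

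Let $\bar s_n=s_n$ in types $B_n$ and $C_n$, and $\bar s_n=s_ns_{n+1}$ in type $D_{n+1}$. Set
\begin{equation}\label{eqwords}
a=s_1\cdots s_{k-1},\qquad r_j=s_j\cdots s_{n-1}\bar s_ns_{n-1}\cdots s_j,\qquad b=ar_k .
\end{equation}
We write $N_{u',v'}^{w',0}$ for the Schubert structure constants of $H^*(G/B)$. As in \cite{LL}, the two spinor varieties of type $D_{n+1}$ are identified with the Grassmannian of type $B_n$ with $k=n$.

\bigskip
\noindent\textbf{Main Theorem} (Leung--Li). {\itshape Let $X$ be a Grassmannian of type $B_n$, $C_n$ or $D_{n+1}$, and let $u$ be as above. Let $v,w\in W^P$ and $d\geq1$ satisfy the degree condition $\ell(u)+\ell(v)=\ell(w)+d\deg t$. Then
\[
N_{u,v}^{w,d}=N_{u_d,v_d}^{w_d,0}
\]
in the following cases:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
 & d & u_d & v_d & w_d\\ \hline
C_n & 1 & us_k & vr_k & wa\\
B_n,\ D_{n+1},\ k<n & 1 & us_k & vs_kr_{k+1} & wa\\
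B_n,\ D_{n+1},\ k<n & 2 & u & vb^{-1} & wb\\
B_n,\ k=n & 1 & u & vs_ns_{n-1} & w\,s_2\cdots s_{n-1}\,s_1\cdots s_n
\end{array}
\]
In every other case, and in particular for $d\geq3$, we have $N_{u,v}^{w,d}=0$.}
\bigskip

This is the Main Theorem of \cite{LL}, together with the explicit elements given in Theorems 3.13 and 3.21 there. The original proof moves the problem to $QH^*(G/B)$ by the Peterson--Woodward comparison formula \cite{Wo}. It then combines the quantum Chevalley formula with repeated applications of the identities of \cite{LL2}, which rest on the filtrations constructed in \cite{LL1}. Leung and Li note that the vanishing statement can also be deduced from theorems of \cite{BKT2}. We know of no other proof of the whole theorem.

The proof in this paper uses none of those results. From Gromov--Witten theory it needs only the definition of the invariants, and the dimension and irreducibility of the spaces of rational curves on $G/P$. We replace the class $c_p(\cS^*)$ by the condition that a point $V$ of the curve lie in a hyperplane $H\subset E$. Curves are then sorted by their Pl\"ucker degree.
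\begin{enumerate}
\item A curve of degree $\geq2$ in type $C$, or of degree $\geq3$ in types $B$ and $D$, can move while $H$ and the other two marked points stay fixed. Such curves contribute nothing.
\item Integration along a line turns $c_p(\cS^*)$ into $c_{p-1}$ of the dual of the kernel of the line.
\item A general conic on an orthogonal Grassmannian with $k\geq 2$ is one ruling of a quadric surface. A hyperplane contains a line of this ruling exactly when it contains a line of the other. The other ruling consists of the subspaces that meet both remaining marked points in dimension $k-1$, and this is a classical incidence condition.
\end{enumerate}
The elements \eqref{eqwords} appear because they describe integration over projective spaces and quadrics.

Several ingredients come from earlier work. Kernels and spans of curves, and dimension counts based on them, are due to Buch \cite{Bu}. Buch--Kresch--Tamvakis \cite{BKT1,BKT2} developed them for isotropic Grassmannians. In particular they described the varieties of lines, studied curves inside the quotient of span by kernel, and noticed the special behaviour of odd degrees in the orthogonal case. For the use of lines in degree one, see also \cite[Remark 3.24]{LL} and \cite{LM}. Moving a Pieri problem to a projective space goes back to Hodge \cite{Ho}; see \cite{So,BKT2} for isotropic Grassmannians and \cite{BCP} for a quantum version. The step we believe to be new is the exchange of the two rulings in (3). It replaces the longest computation of \cite{LL}, and it gives the last two rows of the table at once.

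Section 2 fixes notations and recalls the standard facts we use. Section 3 proves the Main Theorem. Section 4 contains an example and two remarks.

\section{Preliminary results}

\subsection{Notations}

Let $E=\mathbb{C}^N$ carry a non-degenerate bilinear form with $(x,y)=\epsilon(y,x)$, where $\epsilon=\pm1$. Let $X=G/P$ be the variety of isotropic $k$-planes in $E$. With $n\geq2$, the cases are
\[
\begin{array}{llll}
C_n: & \epsilon=-1, & N=2n, & 1\leq k\leq n;\\
B_n: & \epsilon=1, & N=2n+1, & 1\leq k\leq n;\\
D_{n+1}: & \epsilon=1, & N=2n+2, & 1\leq k\leq n-1.
\end{array}
\]
Intersection with a non-degenerate hyperplane identifies each spinor variety of type $D_{n+1}$ with $OG(n,2n+1)$. This preserves Schubert classes and $c(\cS^*)$, so no case is lost.

Simple reflections are numbered as in \cite{Hu}, and $\ell$ is the length function. For a parabolic subgroup $P'\supset B$, let $W_{P'}$ be its Weyl group and $W^{P'}$ the set of minimal representatives of $W/W_{P'}$. We view $H^*(G/P')$, by pullback, as the subring of $H^*(G/B)$ spanned by the $\sigma^w$ with $w\in W^{P'}$. Degrees of classes are complex codimensions.

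The tangent bundle $T_X$ is the kernel of a surjection from $\cS^*\otimes\cQ$ to $\mathrm{Sym}^2\cS^*$ (if $\epsilon=1$) or to $\bigwedge^2\cS^*$ (if $\epsilon=-1$). Therefore
\begin{equation}\label{eqdim}
c_1(T_X)=\delta\, c_1(\cS^*),\qquad \dim X=k\delta-\tfrac12k(k-\epsilon),\qquad\text{where }\delta=N-k-\epsilon .
\end{equation}
We fix $p$ and $u=s_{k-p+1}\cdots s_k$. Then $c_p(\cS^*)=\sigma^u$, except that $c_p(\cS^*)=2\sigma^u$ on $OG(n,2n+1)$ \cite{PR1,PR2}. The \emph{Pl\"ucker degree} of a map $f:\PP^1\to X$ of degree $d$ is $e=\deg f^*\cS^*$. Thus $e=2d$ on $OG(n,2n+1)$, and $e=d$ otherwise. In all cases $d\deg t=e\delta$.

\subsection{Preliminaries}

The first two propositions hold for every flag variety.

\begin{prop}[\cite{FP}; irreducibility is due to \cite{Th,KP}]\label{propmoduli}
For a nonzero effective class $d$, the space $\Mor_d(\PP^1,G/P)$ of maps of class $d$ is smooth of dimension $\dim G/P+\int_dc_1(T_{G/P})$. By marking $0,1,\infty\in\PP^1$, it becomes a dense open subset of the irreducible projective variety $M_d=\overline{M}_{0,3}(G/P,d)$.
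\end{prop}

We call the evaluation maps $\ev_0,\ev_1,\ev_\infty$. By the definition of the quantum product, $c_p(\cS^*)\star\xi=c_p(\cS^*)\cup\xi+\sum_{d\geq1}t^d\,\Phi_d(\xi)$, where
\begin{equation}\label{eqPhi}
\int_X\Phi_d(\xi)\cup\eta=\int_{M_d}\ev_0^*\xi\cup\ev_1^*c_p(\cS^*)\cup\ev_\infty^*\eta\qquad\text{for }\xi,\eta\in H^*(X).
\end{equation}

For $x\in W$, the divided difference operator $\partial_x$ on $H^*(G/B)$ is given by
\[
\partial_x\sigma^w=\begin{cases}\sigma^{wx^{-1}}&\text{if }\ell(wx^{-1})=\ell(w)-\ell(x),\\0&\text{otherwise.}\end{cases}
\]
Hence $\partial_x\partial_y=\partial_{xy}$ whenever $\ell(xy)=\ell(x)+\ell(y)$.

\begin{prop}[\cite{BGG,De}; see also {\cite[Section 2.1]{BCP}}]\label{propgysin}
Let $B\subset P'\subset P''$ be parabolic subgroups. Pushforward along $G/P'\to G/P''$ is the restriction of $\partial_x$ to $H^*(G/P')$, where $x$ is the unique element of $W_{P''}\cap W^{P'}$ of length $\dim P''/P'$.
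\end{prop}

Let $X_{k-1}$ be the variety of isotropic $(k-1)$-planes $K$, with tautological bundle $\cK$. Since $k-1<n$, we have $c_{p-1}(\cK^*)=\sigma^{us_k}$. Consider the projections
\[
X\xleftarrow{\ \varphi\ }F=\{(K,V)\in X_{k-1}\times X\mid K\subset V\}\xrightarrow{\ \psi\ }X_{k-1}.
\]
The fibre of $\varphi$ is the $\PP^{k-1}$ of hyperplanes in $V$. The fibre of $\psi$ consists of the isotropic lines in $K^\perp/K$. It is $\PP^{N-2k+1}$ if $\epsilon=-1$, and a smooth quadric of dimension $N-2k\geq1$ if $\epsilon=1$. The words in \eqref{eqwords} are reduced, and are unique up to $s_ns_{n+1}=s_{n+1}s_n$. So Proposition \ref{propgysin} gives
\begin{equation}\label{eqpush}
\varphi_*=\partial_a,\qquad \psi_*=\partial_{r_k},\qquad \varphi_*\psi^*\psi_*\varphi^*=\partial_b\ \text{ on }H^*(X).
\end{equation}
Thus $\partial_b$ acts on $H^*(X)$ by the symmetric correspondence
\[
Z=F\times_{X_{k-1}}F=\{(V,K,V')\mid K\subset V\cap V'\},
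\]
and in particular it is self-adjoint.

The next lemma converts operators into structure constants.

\begin{lemma}\label{lemcoeff}
Let $x,y,u',v,w\in W$ satisfy $\ell(w)+\ell(y)=\ell(u')+\ell(v)-\ell(x)$. Then the coefficient of $\sigma^w$ in $\partial_y(\sigma^{u'}\cup\partial_x\sigma^v)$ is $N_{u',vx^{-1}}^{wy,0}$.
\end{lemma}

\begin{proof}
We have $\ell(wy)\leq\ell(w)+\ell(y)=\ell(u')+\ell(v)-\ell(x)\leq\ell(u')+\ell(vx^{-1})$. If both inequalities are equalities, the claim is the definition of $\partial_x$ and $\partial_y$. Otherwise the coefficient is zero by that definition, and the structure constant is zero for degree reasons.
\end{proof}

For $f:\PP^1\to X$, put $\Ker f=\bigcap_zf(z)$ and $\Span f=\sum_zf(z)$.

\begin{lemma}[Buch \cite{Bu}]\label{lemkernel}
If $f$ has Pl\"ucker degree $e$, then $\dim\Span f\leq k+e$ and $\dim\Ker f\geq k-e$. If $\dim \Ker f=k-e$, then $f^*\cS/\Ker f\cong\cO(-1)^{\oplus e}$.
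\end{lemma}

\begin{proof}
As a subbundle of a trivial bundle, $f^*\cS$ splits as $\bigoplus_{i=1}^k\cO(-e_i)$ with $e_i\geq0$ and $\sum e_i=e$. The $i$-th summand is spanned by an $E$-valued polynomial with $e_i+1$ coefficients. The space $\Ker f=H^0(f^*\cS)$ is spanned by the summands with $e_i=0$. All three claims follow.
\end{proof}

\section{Quantum Pieri rules for isotropic Grassmannians: geometric aspects}

\subsection{Grassmannians of type $B,C,D$}

Let $M$ be any irreducible projective variety with three morphisms $\ev_0,\ev_1,\ev_\infty$ to $X$. Let $\check\PP$ be the projective space of hyperplanes $H\subset E$, with hyperplane class $h$. Define
\begin{gather*}
\widetilde M=\{(x,H)\in M\times\check\PP\mid\ev_1(x)\subset H\},\\
\rho:\widetilde M\to X\times\check\PP\times X,\qquad (x,H)\mapsto(\ev_0(x),H,\ev_\infty(x)).
\end{gather*}
Let $\Gamma(M)$ be the cycle $\rho_*[\widetilde M]$. It depends only on the restrictions of the three morphisms to a dense open subset of $M$.

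\begin{lemma}\label{lemhyperplane}
For $\xi,\eta\in H^*(X)$, we have
\[
\int_M\ev_0^*\xi\cup\ev_1^*c_p(\cS^*)\cup\ev_\infty^*\eta=\int_{\Gamma(M)}\xi\times h^{N-k-1+p}\times\eta .
\]
\end{lemma}

\begin{proof}
The variety $\widetilde M$ is the bundle of lines in $\ev_1^*\cQ^*$, which has rank $N-k$. So $h^{N-k-1+p}$ pushes forward to the degree $p$ part of $\ev_1^*c(\cQ^*)^{-1}=\ev_1^*c(\cS^*)$. Now apply the projection formula.
\end{proof}

\begin{prop}\label{propvanish}
Suppose $d\geq1$ and $\Phi_d\neq0$. Then the corresponding Pl\"ucker degree satisfies $e=1$ in type $C$, and $e\leq2$ in types $B$ and $D$.
\end{prop}

\begin{proof}
By Lemma \ref{lemhyperplane}, $\Gamma(M_d)\neq0$, so $\rho$ is generically finite onto its image. Hence some pair $(f,H)\in\widetilde M_d$ with $f\in\Mor_d(\PP^1,X)$ is isolated in its fibre.

Put $K=\Ker f$ and $m=k-\dim K$, so that $1\leq m\leq e$. The map $f$ takes values in $X'=\{V\in X\mid V\supset K\}$, the homogeneous variety of isotropic $m$-planes in $K^\perp/K$. Formula \eqref{eqdim} holds for $X'$, with $m$ in place of $k$ and
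\[
\delta'=m+(N-2k-\epsilon)\geq m
\]
in place of $\delta$. The maps $g:\PP^1\to X'$ near $f$ form a family of dimension $\dim X'+e\delta'$. Requiring $g(0)=f(0)$ and $g(\infty)=f(\infty)$ lowers the dimension at $f$ by at most $2\dim X'$. Since $K\subset f(1)\subset H$, requiring $g(1)\subset H$ lowers it by at most $m$ more. As $(f,H)$ is isolated in its fibre,
\begin{equation}\label{eqcount}
0\geq e\delta'-\dim X'-m=(e-m)\delta'+\tfrac12m(m-\epsilon-2)\geq\tfrac12m(2e-m-\epsilon-2).
\end{equation}
Thus $e+(e-m)\leq2+\epsilon$. This proves the claim unless $\epsilon=1$ and $e=m=3$.

In that case every term of \eqref{eqcount} is zero, and $f^*\cS/K\cong\cO(-1)^{\oplus3}$ by Lemma \ref{lemkernel}. This splitting type is an open condition. So for $g$ near $f$, the space $g(z)/K$ has a basis $x_i+zy_i$ $(i=1,2,3)$, where the $x_i$ span $g(0)/K$ and the $y_i$ span $g(\infty)/K$. Isotropy gives $(x_i,y_j)+(x_j,y_i)=0$, and a skew-symmetric $3\times3$ matrix is singular. Hence $(g(0),g(\infty))$ stays in the proper closed subset of $X'\times X'$ where the two $3$-planes pair degenerately. Fixing $g(0)$ and $g(\infty)$ therefore lowers the dimension by at most $2\dim X'-1$. The first inequality in \eqref{eqcount} is then strict, a contradiction.
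\end{proof}

Next we consider curves with $e=1$, so we assume $X\neq OG(n,2n+1)$. A line in the ordinary Grassmannian is a pencil $\{V\mid K\subset V\subset L\}$ with $\dim K=k-1$ and $\dim L=k+1$. If $\epsilon=-1$, it lies in $X$ exactly when $L\subset K^\perp$. If $\epsilon=1$, it lies in $X$ exactly when $L$ is isotropic. Let $Y$ be the variety of tuples $(K,L,V_0,V_\infty)$, where $(K,L)$ is a line in $X$ and $V_0,V_\infty$ are points on it. It is smooth and irreducible. Let $\ev_0,\ev_\infty:Y\to X$ be the two projections.

\begin{lemma}\label{lemlines}
If $X\neq OG(n,2n+1)$, then
\[
\int_X\Phi_1(\xi)\cup\eta=\int_Y\ev_0^*\xi\cup c_{p-1}(\cK^*)\cup\ev_\infty^*\eta .
\]
\end{lemma}

\begin{proof}
The choice of a third point $V_1$ on the line defines a $\PP^1$-bundle over $Y$. Its open subset where the three points are distinct is $\Mor_1(\PP^1,X)$, so it may replace $M_1$ in \eqref{eqPhi}. On this bundle,
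\[
\ev_1^*c_p(\cS^*)=c_p(\cK^*)+c_{p-1}(\cK^*)\cup\zeta,\qquad\text{where }\zeta=c_1\big((\ev_1^*\cS/\cK)^*\big).
\]
The class $\zeta$ has degree one on the fibres, so the pushforward to $Y$ is $c_{p-1}(\cK^*)$.
\end{proof}

\subsection{The formula for Grassmannians of type $C$}

\begin{thm}\label{thmC}
In type $C_n$, for every $\xi\in H^*(X)$ we have
\[
\sigma^u\star\xi=\sigma^u\cup\xi+t\,\partial_a(\sigma^{us_k}\cup\partial_{r_k}\xi).
\]
Thus the quantum part of $\sigma^u\star\sigma^v$ is $t\sum_{w\in W^P}N_{us_k,vr_k}^{wa,0}\,\sigma^w$ if $\ell(vr_k)=\ell(v)-(2n-2k+1)$, and is zero otherwise.
\end{thm}

\begin{proof}
By Proposition \ref{propvanish}, only $\Phi_1$ contributes. Two distinct points $V_0,V_\infty\in X$ containing $K\in X_{k-1}$ lie on a unique line of $X$, because $V_0+V_\infty\subset K^\perp$. So forgetting $L$ is a birational morphism $Y\to Z$, and Lemma \ref{lemlines} gives
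\[
\Phi_1(\xi)=\varphi_*\psi^*\big(c_{p-1}(\cK^*)\cup\psi_*\varphi^*\xi\big).
\]
By \eqref{eqpush}, this is the first claim. The second follows because $r_k$ is an involution of length $2n-2k+1$, and $\ell(wa)=\ell(w)+\ell(a)$ for $w\in W^P$.
\end{proof}

\subsection{The formulas for Grassmannians of type $B,D$}

In this subsection $\epsilon=1$.

\begin{defn}
A pair $(V_0,V_\infty)\in X\times X$ is \emph{good} if $K=V_0\cap V_\infty$ has dimension $k-2$ and the induced form on the four-dimensional space $(V_0+V_\infty)/K$ is non-degenerate.
\end{defn}

Among pairs with $\dim(V_0\cap V_\infty)\geq k-2$, the good ones are those for which the pairing $V_0\times V_\infty\to\mathbb{C}$ has the largest possible rank, namely $2$. So goodness is an open condition on such pairs. Good pairs exist if $k\geq2$: take orthogonal hyperbolic pairs $x_i,y_i$ $(1\leq i\leq k)$, and let $V_0=\langle x_1,\dots,x_k\rangle$ and $V_\infty=\langle y_1,y_2,x_3,\dots,x_k\rangle$.

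A good pair determines a smooth quadric surface
\[
\Sigma\subset\PP\big((V_0+V_\infty)/K\big)\cong\PP^3 .
\]
The lines on $\Sigma$ are the points $V\in X$ with $K\subset V\subset V_0+V_\infty$. They form two rulings, which are disjoint smooth conics in the Pl\"ucker embedding. The lines $V_0$ and $V_\infty$ are disjoint, so they belong to the same ruling $R$. The other ruling $R'$ consists of the lines on $\Sigma$ that meet both of them.

\begin{prop}\label{propconics}
Let $d$ be the degree with Pl\"ucker degree $e=2$. Then
\[
\Phi_d(\xi)=\partial_b\big(c_p(\cS^*)\cup\partial_b\xi\big).
\]
\end{prop}

\begin{proof}
If $k=1$, then $p=1$ and $\dim X=\delta=\ell(b)\geq3$. Both operators lower degrees by $2\delta-1>\dim X$, so both vanish. Assume $k\geq2$, and let
\[
M'=Z\times_XZ=\{V_0\supset K_0\subset V_1\supset K_\infty\subset V_\infty\},
\]
where $V_0,V_1,V_\infty\in X$ and $K_0,K_\infty\in X_{k-1}$. Put $\ev_i=V_i$. The variety $M'$ is irreducible, being a tower of bundles over $X$ whose fibres are projective spaces and smooth quadrics of positive dimension. Pushing forward along $\ev_1$ and using \eqref{eqpush}, we get
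\[
\int_{M'}\ev_0^*\xi\cup\ev_1^*c_p(\cS^*)\cup\ev_\infty^*\eta=\int_X\partial_b\xi\cup c_p(\cS^*)\cup\partial_b\eta .
\]
Since $\partial_b$ is self-adjoint, Lemma \ref{lemhyperplane} reduces the proposition to the equality of cycles
\begin{equation}\label{eqcycles}
\Gamma(M_d)=\Gamma(M').
\end{equation}

We have $\dim(V_0\cap V_\infty)\geq k-2$ on $M'$, and also on $\Mor_d(\PP^1,X)$ by Lemma \ref{lemkernel}. So in each variety the points over good pairs form an open subset. We describe the points over a fixed good pair $(V_0,V_\infty)$.
\begin{enumerate}
\item \emph{In $\Mor_d(\PP^1,X)$ they correspond to the lines $V_1\in R\setminus\{V_0,V_\infty\}$.} Indeed, if $f(0)=V_0$ and $f(\infty)=V_\infty$, then Lemma \ref{lemkernel} forces $\Ker f=K$ and $\Span f=V_0+V_\infty$. So $f$ maps to the conic $R$, isomorphically because $e=2$. Such an isomorphism is determined by $V_1=f(1)$, which can be any point other than $V_0,V_\infty$.
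\item \emph{In $M'$ they correspond to the lines $V_1\in R'$.} Indeed, $K_0\cap K_\infty\subset K$ forces $K_0\neq K_\infty$. Hence $K_0\cap K_\infty=K$ and $V_1=K_0+K_\infty$, so $V_1$ is a line on $\Sigma$ meeting $V_0$ and $V_\infty$. Conversely, each $V_1\in R'$ occurs exactly once, with $K_0=V_0\cap V_1$ and $K_\infty=V_1\cap V_\infty$.
\end{enumerate}

Let $U\subset\widetilde M_d$ and $U'\subset\widetilde M'$ be the subsets lying over these open sets on which $H\not\supset V_0+V_\infty$. They are open and nonempty, hence dense. On them, $H$ cuts out a plane in $\PP^3$ that contains the line $V_1$. Let $\Theta$ be the set of triples $(V_0,H,V_\infty)$ such that $(V_0,V_\infty)$ is good, $H\supset K$, and $H$ cuts out a tangent plane of $\Sigma$.

A plane contains a line of $\Sigma$ if and only if it is tangent to $\Sigma$, and it then contains exactly one line of each ruling. Therefore $\rho$ maps $U'$ bijectively onto $\Theta$, which is thus irreducible. Likewise $\rho$ maps $U$ bijectively onto the nonempty open subset of $\Theta$ where $H$ contains neither $V_0$ nor $V_\infty$. In characteristic zero, an injective morphism is birational onto the closure of its image. So both sides of \eqref{eqcycles} equal $[\,\overline\Theta\,]$.
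\end{proof}

\begin{thm}\label{thmBD}
Let $\xi\in H^*(X)$. In types $B_n$ and $D_{n+1}$ with $k<n$, we have
\[
\sigma^u\star\xi=\sigma^u\cup\xi+t\,\partial_a(\sigma^{us_k}\cup\partial_{r_{k+1}s_k}\xi)+t^2\,\partial_b(\sigma^u\cup\partial_b\xi).
\]
In type $B_n$ with $k=n$, we have
\[
\sigma^u\star\xi=\sigma^u\cup\xi+t\,\partial_b(\sigma^u\cup\partial_b\xi).
\]
\end{thm}

\begin{proof}
By Proposition \ref{propvanish}, only $e=1$ and $e=2$ contribute. Proposition \ref{propconics} gives the last term of each formula; for $k=n$, divide it by $2$. It remains to find $\Phi_1$ for $k<n$.

Let $F'$ be the variety of isotropic flags $K\subset V\subset L$ of dimensions $k-1,k,k+1$. Forgetting $V$ is a $\PP^1$-bundle $\pi$ over the variety of lines, and $Y$ is the fibre product of $\pi$ with itself. Forgetting $L$ is a fibration $\chi:F'\to F$, whose fibre is the quadric of isotropic lines in $V^\perp/V$. Proposition \ref{propgysin} gives $\pi_*=\partial_{s_k}$ and $\chi_*=\partial_{r_{k+1}}$. (In type $D_{n+1}$ with $k=n-1$, this quadric is $\PP^1\times\PP^1$ and $r_n=s_ns_{n+1}$.) By Lemma \ref{lemlines} and the projection formula,
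\[
\Phi_1(\xi)=\varphi_*\big(c_{p-1}(\cK^*)\cup\chi_*\pi^*\pi_*\chi^*\varphi^*\xi\big)=\partial_a(\sigma^{us_k}\cup\partial_{r_{k+1}s_k}\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\xi=\sigma^v$ in Theorems \ref{thmC} and \ref{thmBD}. They contain the vanishing statement. Lemma \ref{lemcoeff}, whose hypothesis is here the degree condition, gives the first three rows of the table.

For the last row, $k=n$ and $b=s_1\cdots s_n=cs_{n-1}s_n$, where $c=s_1\cdots s_{n-2}$. For $i<n$, the operator $\partial_{s_i}$ commutes with multiplication by $\sigma^u$, by the projection formula. Also $\ell(bc)=\ell(b)+\ell(c)$, since $b\in W^P$ and $c\in W_P$. Hence
\[
\partial_b(\sigma^u\cup\partial_b\sigma^v)=\partial_{bc}(\sigma^u\cup\partial_{s_{n-1}s_n}\sigma^v).
\]
The braid relations give $bs_i=s_{i+1}b$ for $i\leq n-2$, so $bc=s_2\cdots s_{n-1}\,s_1\cdots s_n$. Lemma \ref{lemcoeff} now gives the last row.
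\end{proof}

\section{Remarks}

\begin{example}
Let $X=OG(2,5)\cong\PP^3$, with hyperplane class $\tau=\sigma^{s_2}$. Then $\tau^2=\sigma^{s_1s_2}$, $\tau^3=\sigma^{s_2s_1s_2}$ and $b=s_1s_2$. So $\partial_b\tau^2=1$ and $\partial_b\tau^3=\tau$. Theorem \ref{thmBD} gives $\tau\star\tau^3=\tau^2\star\tau^2=t$ and $\tau^2\star\tau^3=t\tau$, as expected in $QH^*(\PP^3)$.
\end{example}

\begin{remark}
To apply the classical Pieri rules, one needs to know that certain elements of the table index Schubert classes of a Grassmannian. This is checked in \cite{LL} by computations with roots, and it can be read off from \eqref{eqpush}. If $\partial_{r_k}\sigma^v\neq0$, then $\sigma^{vr_k}=\psi_*\varphi^*\sigma^v$ is a Schubert class of $X_{k-1}$. If $\partial_b\sigma^v\neq0$, then $\sigma^{vb^{-1}}$ is a Schubert class of $X$. The translation into pairs of partitions in \cite[Section 4]{LL} involves only classical Schubert calculus, and we do not repeat it.
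\end{remark}

\begin{remark}
All the cycles in Section 3 are $G$-stable, and all the maps are $G$-equivariant. In torus-equivariant cohomology, the pushforward in Lemma \ref{lemhyperplane} produces $c(\cS^*)/c(E^*)$ in place of $c(\cS^*)$. Since $c(E^*)$ is a scalar, the integral over $M$ is still determined linearly by $\Gamma(M)$. Hence the vanishing statement, and the formulas for $\Phi_d$ in terms of pushforwards and the Chern classes of $\cS^*$ and $\cK^*$, also hold in equivariant quantum cohomology.
\end{remark}

\end{document}
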